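\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\quism}{\stackrel{\simeq}{\longrightarrow}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\msecat}{\operatorname{msecat}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\mcat}{\operatorname{mcat}}
\newcommand{\tc}{\operatorname{TC}}
\newcommand{\mtc}{\operatorname{mTC}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\apl}{A_{PL}}

\begin{document}
\title{Additivity of module sectional category by cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the product formula of Carrasquel-Vera, Parent and Vandembroucq for module sectional category. The proof rests on the K\"unneth and Mayer--Vietoris theorems, and it shows that their retraction hypothesis can be dropped.
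\end{abstract}

\section*{Introduction}

A fibration $f\colon E\to X$ has sectional category $\secat(f)\le n$ when it has local sections over $n+1$ open sets covering $X$ \cite{Schwarz}. For the based path fibration $PX\to X$, this invariant is the Lusternik--Schnirelmann category $\cat(X)$.

F\'elix, Halperin and Lemaire \cite{FHL} showed that $\cat$ is additive on products of simply connected rational spaces of finite type. They worked with the module category $\mcat$, which agrees with $\cat$ on such spaces by a theorem of Hess \cite{Hess}. Module sectional category, $\msecat$, was introduced in \cite{FGKV} as the corresponding lower bound for $\secat$. Its value on $PX\to X$ is $\mcat(X)$.

The base and total spaces of the fibrations in our statements are simply connected and have the homotopy type of CW-complexes of finite type. Carrasquel-Vera, Parent and Vandembroucq \cite[Theorem 1]{CPV} obtained the following formula when the rationalisation of $f$ has a homotopy retraction. We prove it without that assumption, and infinite values are allowed.

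\begin{theorem}\label{th:main}
Any two fibrations $f$ and $g$ satisfy
\[\msecat(f\times g)=\msecat(f)+\msecat(g).\]
\end{theorem}

The higher topological complexity $\tc_n(X)$ \cite{Farber,Rudyak} is the sectional category of the fibration $\pi_n\colon X^{[1,n]}\to X^n$ which evaluates a path at $1,\dots,n$, and one sets $\mtc_n(X)=\msecat(\pi_n)$. The fibration $\pi_n$ of a product is the product of those of the factors, so we recover \cite[Corollary 2]{CPV}.

\begin{corollary}
For $X$ and $Y$ as above, $\mtc_n(X\times Y)=\mtc_n(X)+\mtc_n(Y)$.
\end{corollary}

The proof in \cite{CPV}, which improves on \cite{Ganea}, uses the retraction to describe $\msecat(f)$ by powers of an ideal, through the main theorem of \cite{Certain}. It compares this description with the explicit models of joins from \cite{FGKV}, and then constructs a chain map between such models. None of these steps is needed here. We observe that $\msecat(f)$ counts the joins of $f$ on which one cohomology class vanishes, the coefficients being a differential module. This class is multiplicative under products, so the classical open cover argument for cup products applies to it.

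The ingredients have known sources. Detecting retractions by a resolution of the dual module is the idea of \cite{FHL}, and Lemma~\ref{lem:dual} is a form of \cite[Lemma 3]{CPV} for arbitrary module morphisms; see also \cite{CKV} for the Poincar\'e duality case. The cup product argument is that of Schwarz \cite{Schwarz}. In the language of Farber and Grant \cite{FG}, it is the superadditivity of sectional category weight. Proposition~\ref{prop:upper} is \cite[Proposition 5]{CPV}, which is deduced there from a map of joins constructed in \cite{GGV}. We give a formula for such a map. All these steps are proved below. For a different approach to $\msecat$, through nilpotence exponents, see \cite[\S4.1]{Gauge}.

\section{Preliminaries}

We work over $\mQ$, with the Koszul sign rule. A graded vector space has \emph{finite type} if it is finite dimensional in each degree. Let $A$ be a commutative differential graded algebra (cdga). Modules over $A$ are $\mathbb Z$-graded and differential, and $M^\#=\hom(M,\mQ)$. A module is \emph{semifree} if it is the union of submodules $0=P_{-1}\subset P_0\subset\cdots$ whose successive quotients are free on cocycles. Every module $M$ has a semifree resolution $P\quism M$, and for $P$ semifree the functor $P\otimes_A-$ preserves short exact sequences and quasi-isomorphisms \cite[\S6]{FHT}.

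We write $[M,N]$ for the morphisms in the derived category of $A$. They are computed as $H^0\hom_A(M',N)$, where $M'$ is a semifree resolution of $M$. A module morphism has a \emph{homotopy retraction} if it has a left inverse in this category; this is equivalent to the definition by diagrams used in \cite{CPV}, see \cite[\S2.2]{CKV}. Restriction of scalars along a quasi-isomorphism of cdgas is an equivalence of derived categories \cite[\S6.1]{Keller}.

\begin{lemma}\label{lem:dual}
Suppose that $H(A)$ has finite type and $H^0(A)=\mQ$. Let $P\quism A^\#$ be a semifree resolution and let $\omega$ generate $H^0(P)\cong\mQ$. A module morphism $\varphi\colon A\to M$ has a homotopy retraction if and only if
\[H^0(\id_P\otimes_A\varphi)\colon H^0(P)\longrightarrow H^0(P\otimes_AM)\]
does not annihilate $\omega$.
\end{lemma}

\begin{proof}
As $H(A)$ has finite type, the composite $A\to A^{\#\#}\to P^\#$ is a quasi-isomorphism. The functor $\hom_A(-,P^\#)\cong(P\otimes_A-)^\#$ preserves quasi-isomorphisms, so its $H^0$ computes $[-,P^\#]$. Hence, naturally in $M$,
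\[[M,A]\cong[M,P^\#]\cong H^0(P\otimes_AM)^\#.\]
The map in the statement therefore has transpose $\varphi^*\colon[M,A]\to[A,A]$. Since $[A,A]=H^0(A)=\mQ\cdot\id_A$, the morphism $\varphi$ has a left inverse exactly when $\varphi^*\ne0$.
\end{proof}

Sullivan's functor $\apl$ of polynomial forms computes rational cohomology and has the following standard properties \cite[\S\S10, 12, 13]{FHT}.
\begin{itemize}
\item \emph{K\"unneth.} If $H^*(Z)$ and $H^*(Z')$ have finite type, multiplication is a quasi-isomorphism $\apl(Z)\otimes\apl(Z')\to\apl(Z\times Z')$.
\item \emph{Mayer--Vietoris.} Restriction of forms to a subspace is surjective. If $Z=U\cup V$ with $U$ and $V$ open, restriction is a quasi-isomorphism
\[\apl(Z)\quism\apl(U)\times_{\apl(U\cap V)}\apl(V).\]
\end{itemize}

For a fibration $f\colon E\to X$, the \emph{join} $J^n(E)\to X$ consists of the formal sums $\sum_{i=0}^nt_ie_i$, where $t_i\ge0$, $\sum t_i=1$, and the $e_i$ lie in a common fibre. The point $e_i$ is ignored when $t_i=0$. We put $J^{-1}(E)=\emptyset$. We use Milnor's topology, in which a map into $J^n(E)$ is continuous exactly when its coordinates $t_i$ are continuous and each $e_i$ is continuous where $t_i>0$. The construction by double mapping cylinders gives a weakly equivalent space over $X$. The fibre of $f$ has cohomology of finite type by the Serre spectral sequence, and hence so does $J^n(E)$, whose fibre over $X$ is a join of $n+1$ copies of it.

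Following \cite{FGKV}, $\msecat(f)$ is the least $n\ge0$ for which the morphism of $\apl(X)$-modules $\apl(X)\to\apl(J^n(E))$ has a homotopy retraction. It is $\infty$ if there is no such $n$.

Now choose a quasi-isomorphism of cdgas $A\to\apl(X)$, and take $P$ and $\omega$ as in Lemma~\ref{lem:dual}. For any space $Z$ over $X$, denote the image of $\omega$ by
\[\omega|_Z\in H^0(P\otimes_A\apl(Z)).\]
By functoriality,
\begin{equation}\label{eq:nat}
\text{if $\omega|_Z=0$ and there is a map $Z'\to Z$ over $X$, then $\omega|_{Z'}=0$.}
\end{equation}

\begin{proposition}\label{prop:test}
For every integer $m\ge0$, we have $\msecat(f)\ge m$ if and only if $\omega|_{J^{m-1}(E)}=0$.
\end{proposition}

\begin{proof}
Both conditions hold for $m=0$. In general, restrict scalars to $A$ and apply Lemma~\ref{lem:dual}. This shows that $\msecat(f)\ge m$ exactly when $\omega|_{J^n(E)}=0$ for all $n<m$. These joins are contained in $J^{m-1}(E)$, so by \eqref{eq:nat} it is enough to test $n=m-1$.
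\end{proof}

\section{The main result}

Fix fibrations $f\colon E\to X$ and $g\colon F\to Y$, and put $A=\apl(X)$ and $B=\apl(Y)$. Choose semifree resolutions $P\quism A^\#$ and $Q\quism B^\#$, and generators $\omega_X\in H^0(P)$ and $\omega_Y\in H^0(Q)$. Since $H(A)$ and $H(B)$ have finite type, $A\otimes B\to\apl(X\times Y)$ is a quasi-isomorphism and
\[P\otimes Q\longrightarrow A^\#\otimes B^\#\longrightarrow(A\otimes B)^\#\]
is a semifree resolution over $A\otimes B$. Thus Proposition~\ref{prop:test} applies to $f\times g$ with the generator
\[\Omega=\omega_X\otimes\omega_Y\in H^0(P\otimes Q).\]

We begin with the upper bound. The map in its proof comes from the usual triangulation of a product of two simplices.

\begin{proposition}\label{prop:upper}
$\msecat(f\times g)\le\msecat(f)+\msecat(g)$.
\end{proposition}

\begin{proof}
We may assume that $m=\msecat(f)$ and $n=\msecat(g)$ are finite. Put $Z=J^m(E)\times J^n(F)$. The K\"unneth map gives a quasi-isomorphism
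\[\big(P\otimes_A\apl(J^m(E))\big)\otimes\big(Q\otimes_B\apl(J^n(F))\big)
\quism(P\otimes Q)\otimes_{A\otimes B}\apl(Z)\]
which takes $\omega_X|_{J^m(E)}\otimes\omega_Y|_{J^n(F)}$ to $\Omega|_Z$. Both factors are nonzero by Proposition~\ref{prop:test}, so $\Omega|_Z\ne0$. By \eqref{eq:nat} and Proposition~\ref{prop:test}, it remains to find a map $Z\to J^{m+n}(E\times F)$ over $X\times Y$.

Given $(\sum s_ie_i,\sum t_je'_j)\in Z$, cut $[0,1]$ into consecutive intervals $S_0,\dots,S_m$ of lengths $s_i$, and also into consecutive intervals $T_0,\dots,T_n$ of lengths $t_j$. The lengths $u_{ij}$ of the intersections $S_i\cap T_j$ are continuous functions on $Z$ with sum $1$. If $i<i'$ and $j>j'$, then $S_i$ precedes $S_{i'}$ while $T_j$ follows $T_{j'}$, so $u_{ij}u_{i'j'}=0$. Hence for each $k$ at most one $u_{ij}$ with $i+j=k$ is positive. The required map is
\[\Big(\sum s_ie_i,\sum t_je'_j\Big)\longmapsto\sum u_{ij}\,(e_i,e'_j),\]
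where each nonzero term is placed in position $i+j$. Its $k$th weight is $\sum_{i+j=k}u_{ij}$. The set where this weight is positive is the disjoint union of the open sets $\{u_{ij}>0\}$ with $i+j=k$, on which the $k$th point is $(e_i,e'_j)$. So the map is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m\le\msecat(f)$ and $n\le\msecat(g)$ be nonnegative integers, and put $Z=J^{m+n-1}(E\times F)$. We show that $\Omega|_Z=0$. By Proposition~\ref{prop:test} this gives $\msecat(f\times g)\ge m+n$, and together with Proposition~\ref{prop:upper} it proves the theorem.

The space $Z$ is covered by the open sets
\[U=\{t_0+\dots+t_{m-1}>0\},\qquad V=\{t_m+\dots+t_{m+n-1}>0\}.\]
Keeping the first $m$ terms of a formal sum, projecting their points to $E$ and rescaling their weights defines a map $U\to J^{m-1}(E)$ over $X$. The last $n$ terms likewise define a map $V\to J^{n-1}(F)$ over $Y$. By Proposition~\ref{prop:test} and \eqref{eq:nat},
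\[\omega_X|_U=0\qquad\text{and}\qquad\omega_Y|_V=0.\]

By Mayer--Vietoris, we may compute $\Omega|_Z$ with the cdga
\[C=\apl(U)\times_{\apl(U\cap V)}\apl(V)\]
in place of $\apl(Z)$. The projections of $C$ to $\apl(U)$ and $\apl(V)$ are surjective, and their kernels $K_U$ and $K_V$ satisfy $K_UK_V=0$. Since $\omega_X|_U=0$, the exact sequence
\[0\to P\otimes_AK_U\to P\otimes_AC\to P\otimes_A\apl(U)\to0\]
shows that the image of $\omega_X$ in $H^0(P\otimes_AC)$ is represented by a cocycle $a\in P\otimes_AK_U$. In the same way, the image of $\omega_Y$ in $H^0(Q\otimes_BC)$ is represented by a cocycle $b\in Q\otimes_BK_V$. Multiplication in $C$ defines a chain map
\begin{align*}
(P\otimes_AC)\otimes(Q\otimes_BC)&\longrightarrow(P\otimes Q)\otimes_{A\otimes B}C,\\
(p\otimes c)\otimes(q\otimes c')&\longmapsto(-1)^{|c||q|}(p\otimes q)\otimes cc'.
\end{align*}
It sends the class of $a\otimes b$ to $\Omega|_Z$, by the definition of $\Omega$. It also sends $a\otimes b$ to zero, because $K_UK_V=0$. Therefore $\Omega|_Z=0$.
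\end{proof}

\end{document}
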